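\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\sExt}{\underline{\mathsf{Ext}}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\cok}{\mathsf{cok}}
\newcommand{\sMCM}{\underline{\mathsf{MCM}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hT}{\widehat{T}}
\title{The Gorenstein Cones over Which Every Maximal Cohen-Macaulay Module Is Gradable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine all smooth arithmetically Gorenstein varieties such that every Maximal Cohen-Macaulay module over the completed cone is gradable. They are the linear spaces, the quadrics, the plane cubics and the del Pezzo varieties of degree at least four. These are therefore exactly the cones whose Maximal Cohen-Macaulay modules are all obtained from Orlov's theorem by completion. We also show that all matrix factorisations of a complex quasi-homogeneous isolated singularity are gradable if and only if its central charge is at most one. The modules without a grading are constructed by deforming the complete resolution of the residue field.
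\end{abstract}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
Let $K$ be an algebraically closed field, let $X\subseteq\mathbb{P}^N_K$ be a smooth variety whose homogeneous coordinate ring $A$ is Gorenstein and let $\hA$ be the completion of $A$ at the vertex. Orlov's theorem \cite{Orlov} describes the stable category $\sMCM_{gr}(A)$ of graded Maximal Cohen-Macaulay (MCM) $A$-modules in terms of $\mathcal{D}^b(\mathsf{Coh}(X))$. To classify the MCM modules over the singularity $\hA$ in this way, one has to know that they are \emph{gradable}, that is, completions of graded modules.

For elliptic curves this is a theorem of Kahn \cite{Kahn}. Galinat \cite{Galinat} combined it with Orlov's equivalence to find the rank one matrix factorisations of a smooth cubic and a procedure for computing all the others. He also pointed out that gradability is an obstacle to treating other hypersurfaces. Two questions arise:
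\begin{enumerate}
\item For which varieties $X$ is every MCM $\hA$-module gradable?
\item For which quasi-homogeneous polynomials is every matrix factorisation over the power series ring gradable?
\end{enumerate}
We answer both. Call an arithmetically Gorenstein variety $X$ a \emph{del Pezzo variety} if $\omega_X\cong\mathscr{O}_X(1-\dim X)$. In dimension one these are the elliptic normal curves.

\begin{thmA}
Let $X\subseteq\mathbb{P}^N_K$ be a smooth, linearly non-degenerate, arithmetically Gorenstein variety of positive dimension over an algebraically closed field of any characteristic. Every MCM $\hA$-module is gradable if and only if $X$ is one of the following:
\begin{enumerate}
\item the space $\mathbb{P}^N_K$ or a quadric hypersurface,
\item a plane cubic curve,
\item a del Pezzo variety of degree at least four.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $f\in\mathbb{C}[x_1,\dots,x_n]$ be homogeneous of degree $h$ for positive weights $w_1,\dots,w_n$, with an isolated critical point at the origin. Every MCM module over $\mathbb{C}[[x_1,\dots,x_n]]/(f)$ is gradable if and only if
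\[
\hat c(f):=\sum_{i=1}^n\Big(1-\frac{2w_i}{h}\Big)\leq 1,
\]
that is, if and only if $f$ is stably equivalent to a simple or a simple elliptic singularity.
\end{thmB}

So the answer is negative for every cubic surface and for every Calabi-Yau hypersurface of dimension at least two. It is positive for smooth complete intersections of two quadrics in all dimensions, for del Pezzo surfaces of degree at least four and for the Grassmannian $\mathsf{Gr}(2,5)$.

Apart from Kahn's theorem, the closest earlier results are the following. Auslander and Reiten \cite{AR} proved gradability for rings of finite Cohen-Macaulay type. Keller, Murfet and Van den Bergh \cite{KMV} showed that $\sMCM(\hA)$ is the Karoubian triangulated hull of the orbit category $\sMCM_{gr}(A)/(1)$ and that rigid modules are gradable, and they proposed a further study of gradability. Their two examples, the cubic Veronese surface and the quadratic Veronese threefold, are del Pezzo varieties; see Hanihara \cite{Hanihara} for further examples of this kind. G\'elinas \cite{Gelinas} described the graded stable categories of elliptic normal curves and del Pezzo surfaces of degree at least four through modules with linear resolutions.

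Our argument for del Pezzo varieties also uses linear resolutions, through a theorem of Avramov, Iyengar and \c{S}ega \cite{AIS}. The main new point is the converse, which rests on one construction that works in all the remaining cases. Perturbing the differential of a free complex by terms of another degree is familiar from the theory of differential modules \cite{ABI}. We apply this idea to a complete resolution.

\section{Deforming Graded Modules}
\subsection{Notations and Basic Facts}
Throughout, $A=\bigoplus_{t\geq0}A_t$ is a finitely generated commutative Gorenstein $K$-algebra with $A_0=K$. We write $\m$ for its irrelevant ideal, $d$ for its dimension and $a$ for the integer with $\omega_A\cong A(a)$. Modules are finitely generated, and $Z(r)_t=Z_{r+t}$.

An indecomposable graded module has an indecomposable completion (see \cite{AR} or Chapter 15 of \cite{Yoshino}). By the Krull-Schmidt theorem, direct summands of gradable modules are therefore gradable. Graded MCM modules have graded syzygies and cosyzygies, so an MCM $\hA$-module is gradable if and only if one of its syzygies is. Multiplying all degrees of $A$ by a positive integer does not change the class of gradable modules.

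For $\lambda\in K^*$ let $\sigma_\lambda$ be the automorphism of $\hA$ which multiplies $A_t$ by $\lambda^t$. A gradable module is isomorphic to its base change along $\sigma_\lambda$. This is the property that our examples will violate.

Let $Z$ be a graded MCM module. Choose a graded complete resolution $(T,\partial_0)$, that is, an exact complex of graded free modules with $Z=\cok(T_1\to T_0)$. We put
\[
\sExt^i(Z,Z)=H^i\Hom_A(T,Z),\qquad i\in\mathbb{Z}.
\]
The part $\sExt^i(Z,Z)_t$ of internal degree $t$ is also the $i$th cohomology of the complex of endomorphisms of $T$ of internal degree $t$, and it is the group of morphisms $Z\to Z(t)[i]$ in $\sMCM_{gr}(A)$; see \cite{Buchweitz}.

\subsection{A Criterion for the Existence of Non-Gradable Modules}
\begin{lem}\label{lem-deform}
Let $Z$ be a graded MCM module, let $j>0$ and let $\eta\in\sExt^1(Z,Z)_j$ be non-zero. Assume the following:
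\begin{enumerate}
\item[(a)] $\sExt^{-1}(Z,Z)_t=\sExt^0(Z,Z)_t=0$ for all $t<0$.
\item[(b)] $\sExt^2(Z,Z)_t=0$ for all $t>j$.
\item[(c)] For some $\lambda\in K^*$, the only $u\in\sExt^0(Z,Z)_0$ with $u\eta=\lambda^j\eta u$ is $u=0$.
\end{enumerate}
Then there is an MCM $\hA$-module which is not gradable.
\end{lem}

\begin{proof}
\emph{Construction.} Choose $\partial_1:T_\bullet\to T_{\bullet-1}$ of internal degree $j$ which anticommutes with $\partial_0$ and represents $\eta$. Let $m\geq 2$. Suppose that maps $\partial_i$ of internal degree $ij$ have been found for $i<m$ such that the square of $D=\partial_0+\dots+\partial_{m-1}$ has no component of degree less than $mj$. Since $D$ commutes with $D^2$, the component $c_m$ of $D^2$ in degree $mj$ commutes with $\partial_0$. By (b) there is a map $\partial_m$ with $c_m=-(\partial_0\partial_m+\partial_m\partial_0)$. Inductively we obtain two differentials
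\[
\partial=\sum_{m\geq0}\partial_m,\qquad \partial'=\sum_{m\geq0}\lambda^{mj}\partial_m
\]
on $\hT=T\otimes_A\hA$. Let $M$ and $M'$ be their cokernels at $\hT_0$. Applying $\sigma_\lambda$ to the entries of $\partial$ and rescaling a homogeneous basis by powers of $\lambda$ turns $\partial$ into $\partial'$. Hence it suffices to prove $M\not\cong M'$.

\emph{Filtrations.} The \emph{order} of a non-zero element of $\hT_i$ is the lowest degree of a non-zero homogeneous component, and this component is its \emph{initial form}. If $z$ is a $\partial$-cycle of order $t$, its initial form equals $\partial_0y$ for some $y$ of degree $t$, and $z-\partial y$ is a cycle of larger order. By completeness, $z$ is the boundary of an element of order $t$. Thus $(\hT,\partial)$ is exact, so it is a complete resolution and $M$ is MCM. Moreover, the quotient filtration on $M$ has associated graded module $Z$. The same holds for $\partial'$ and $M'$.

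For $M_1,M_2\in\{M,M'\}$ consider the complex $C=\Hom_{\hA}(\hT,M_2)$, where $\hT$ carries the differential belonging to $M_1$. Its $0$-cocycles are the homomorphisms $M_1\to M_2$, and its $0$-coboundaries are those which factor through a free module. It is filtered by order, the filtration of each term is bounded below, and its associated graded complex is $\Hom_A(T,Z)$.

If a cocycle in $C^{-1}$ or $C^0$ has negative order, then by (a) its initial form is a coboundary. We can therefore raise its order by subtracting a coboundary. After finitely many such steps we see:
\begin{equation}\label{eq-order}
\text{every homomorphism $M_1\to M_2$ is stably equal to one of order $\geq0$.}
\end{equation}

\emph{Homomorphisms from $M$ to $M'$.} Let $u:M\to M'$ have order $\geq0$. Lift it to $p:\hT_0\to\hT_0$ of order $\geq0$. Since cycles are boundaries of elements of the same order, there is a map $q:\hT_1\to\hT_1$ of order $\geq 0$ with $p\partial=\partial'q$. Write $p_t,q_t$ for the components of degree $t$. In degrees $0$ and $j$ we get
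\[
p_0\partial_0=\partial_0q_0,\qquad
p_0\partial_1+p_j\partial_0=\lambda^j\partial_1q_0+\partial_0q_j .
\]
The first equation says that $(p_0,q_0)$ lifts the degree zero part $u_0:Z\to Z$ of $u$. Composing the second with $T_0\to Z$ gives $u_0\eta=\lambda^j\eta u_0$. By (c), $u_0$ is a coboundary. Together with (\ref{eq-order}), this shows that every homomorphism $M\to M'$ is stably equal to one of order $>0$.

\emph{Conclusion.} Suppose that $M\cong M'$. Apply the last statement to an isomorphism and (\ref{eq-order}) to its inverse. Composing, we find $\mathsf{id}_M=w+\delta b$ in the complex $(C,\delta)$ for $M_1=M_2=M$, where $w$ has order $>0$ and $b\in C^{-1}$. In particular $\delta b$ has order $\geq0$. If $b$ has negative order, its initial form is thus a cocycle, and hence a coboundary by (a). Changing $b$ by coboundaries, we may assume that it has order $\geq0$. The degree zero part of our equation then says that $\mathsf{id}_Z$ is a coboundary. So $Z$ is stably zero, which contradicts $\eta\neq0$.
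\end{proof}

\subsection{Deforming the Residue Field}
Let $P$ be the minimal graded free resolution of $K$ over $A$. Denote by $b_i$ and $t_i$ the smallest and the largest degree of a basis element of $P_i$.

\begin{prop}\label{prop-residue}
If $d\geq2$, $a+t_{d-2}>0$ and $a+b_{d-1}>0$, then $\hA$ has a non-gradable MCM module.
\end{prop}

\begin{proof}
The only cohomology of $P^*=\Hom_A(P,A)$ is $\Ext^d_A(K,A)\cong K(-a)$. Hence there is a quasi-isomorphism $P\to P^*(a)[d]$. Its shifted cone is an exact complex $T$ with
\[
T_i=P_i\oplus P^*_{d-1-i}(a),
\]
which has $P$ as a quotient and agrees with $P$ in high degrees. The module $Z=\cok(T_1\to T_0)$ is isomorphic to $K$ in the graded singularity category, so $\sExt^i(Z,Z)\cong H^i\Hom_A(T,K)$ by \cite{Buchweitz}. We obtain a long exact sequence of graded vector spaces
\begin{equation}\label{eq-tate}
\Ext^i_A(K,K)\to\sExt^i(Z,Z)\to\Tor^A_{d-1-i}(K,K)(-a)\to\Ext_A^{i+1}(K,K).
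\end{equation}
Here $\Ext^i_A(K,K)$ vanishes for $i<0$, is spanned by the identity for $i=0$ and lives in negative degrees for $i>0$. The space $\Tor^A_i(K,K)(-a)$ lives in degrees between $a+b_i$ and $a+t_i$.

Put $j=a+t_{d-2}>0$. By (\ref{eq-tate}) there is a non-zero $\eta\in\sExt^1(Z,Z)_j$. Minimality gives $b_d>b_{d-1}$, so $a+b_d>a+b_{d-1}>0$. Hence $\sExt^{-1}(Z,Z)$ lives in positive degrees, and the part of $\sExt^0(Z,Z)$ in degrees $\leq0$ is spanned by the identity. This proves (a), and (c) holds for any $\lambda$ with $\lambda^j\neq1$.

For $d=2$, condition (b) is immediate from (\ref{eq-tate}). For $d\geq3$ it follows from the inequality $t_{d-3}<t_{d-2}$. To see this inequality, take a basis element of $P^*_{d-3}$ of degree $-t_{d-3}$. It is not a coboundary by minimality. As $P^*$ is exact at this place, it maps to a non-zero element of $\m P^*_{d-2}$. All such elements have degree greater than $-t_{d-2}$.

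Now Lemma \ref{lem-deform} applies.
\end{proof}

No assumption on the singular locus was made. We record a special case, valid for arbitrary weights.

\begin{cor}\label{cor-a}
If $d\geq3$ and $a\geq0$, or if $d=2$ and $a>0$, then $\hA$ has a non-gradable MCM module.\qed
\end{cor}

\subsection{Deforming the Koszul Matrix Factorisation}
Proposition \ref{prop-residue} does not cover cubic surfaces, for which $a+t_{d-2}=0$. Over a hypersurface we can do better by deforming the residue field together with its shift.

\begin{prop}\label{prop-hyp}
Let $A=K[x_1,\dots,x_n]/(f)$, where $f\neq0$ is homogeneous of degree $h$ for weights $0<w_i<h/2$. If $\hat c(f)>1$, then $\hA$ has a non-gradable MCM module.
\end{prop}

\begin{proof}
After doubling all degrees we may assume that $h$ is even. Write $f=\sum x_if_i$ with homogeneous $f_i$. The associated Koszul matrix factorisation gives a minimal complete resolution $T$ of $K$. The module $T_i$ has one basis element for each subset $I\subseteq\{1,\dots,n\}$ with $|I|\equiv i \pmod 2$, and this element has degree $\sum_{l\in I}w_l+(i-|I|)h/2$. Put
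\[
Z_1=\cok(T_1\to T_0),\qquad Z_2=Z_1[1](-h/2),\qquad c_I=\sum_{l\in I}\Big(\frac h2-w_l\Big).
\]
We have $\sExt^i(Z_1,Z_1)\cong\Hom_A(T_i,K)$. It follows that, for $r,s\in\{1,2\}$, the space $\sExt^i(Z_r,Z_s)$ has a basis indexed by the subsets $I$ with $|I|\equiv i+r+s\pmod2$. The basis element belonging to $I$ has degree
\[
c_I-ih/2 .
\]

Let $Z=Z_1\oplus Z_2$ and $j=c_{\{1,\dots,n\}}-h/2=(\hat c(f)-1)h/2>0$. Since $c_I$ is strictly increasing in $I$ and $c_\emptyset=0$, conditions (a) and (b) hold, and $\sExt^0(Z,Z)_0=K\,\mathsf{id}_{Z_1}\times K\,\mathsf{id}_{Z_2}$.

The space $\sExt^1(Z,Z)_j$ has two basis elements, both belonging to the full set. Let $\eta$ be their sum and let $u=(u_1,u_2)$ satisfy $u\eta=\lambda^j\eta u$. If $n$ is odd, then $\eta$ is diagonal and we get $u_r=\lambda^ju_r$. If $n$ is even, then $\eta$ is off-diagonal and we get $u_2=\lambda^ju_1$ and $u_1=\lambda^ju_2$. In both cases $u=0$ as soon as $\lambda^{2j}\neq1$. This is condition (c), and Lemma \ref{lem-deform} applies.
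\end{proof}

\section{Maximal Cohen-Macaulay Modules on Gorenstein Cones}
\subsection{Quadrics and del Pezzo Varieties}
In this subsection $A$ is generated in degree one and $d\geq1$. Choose a regular sequence of linear forms $y_1,\dots,y_d$ and write a bar for reduction modulo these forms. The socle of $\bar A$ lies in degree $s=a+d$.

If $F$ is a minimal free complex over $\hA$ or $\bar A$, its \emph{linear part} $\mathsf{lin}(F)$ is the graded complex over $A$ or $\bar A$ obtained by deleting all terms of degree at least two from the matrices of $F$; see \cite{HI}. We need the following result of Avramov, Iyengar and \c{S}ega (Theorem 1.1 and Section 4 of \cite{AIS}): over a Gorenstein local ring of embedding dimension at least two whose maximal ideal has cube zero, every module has a syzygy whose minimal free resolution has an acyclic linear part. The same is clearly true over $K[z]/(z^2)$.

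\begin{prop}\label{prop-delpezzo}
Assume that $A$ has an isolated singularity and that the Hilbert function of $\bar A$ is $(1,1)$, or $(1,c,1)$ with $c\geq2$. Then every MCM $\hA$-module is gradable.
\end{prop}

\begin{proof}
Let $F$ be the minimal free resolution of an MCM module $M$. Then $\bar F$ is the minimal free resolution of $\bar M$. Replacing $M$ by a syzygy, we may assume that $\mathsf{lin}(\bar F)$ is acyclic. Let $G=\mathsf{lin}(F)$, with $G_i$ generated in degree $i$, so that $\bar G=\mathsf{lin}(\bar F)$. Apply the long exact homology sequence and Nakayama's Lemma to $y_d,\dots,y_1$ in turn. This shows that $G$ is acyclic and that $y_1,\dots,y_d$ is a regular sequence on $Y=H_0(G)$. Thus $Y$ and its syzygy $Z=\cok(G_{d+1}\to G_d)$ are graded MCM modules.

We claim that
\begin{equation}\label{eq-vanish}
\Ext^1_A(Z,Z)_t=0\quad\text{for all }t>0.
\end{equation}
Put $Z^{(r)}=Z/(y_1,\dots,y_r)Z$. As $Y$ is locally free on the punctured spectrum, the modules $\Ext^i_A(Y,Z^{(r)})$ have finite length for $i\geq1$. Write $\mathsf{top}$ for the largest degree in which such a module is non-zero, with $\mathsf{top}\,0=-\infty$. The exact sequences
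\[
\Ext^i_A(Y,Z^{(r+1)})_{t+1}\to\Ext^{i+1}_A(Y,Z^{(r)})_t\xrightarrow{\,y_{r+1}\,}\Ext^{i+1}_A(Y,Z^{(r)})_{t+1}
\]
show that $\mathsf{top}\,\Ext^{i+1}_A(Y,Z^{(r)})\leq\mathsf{top}\,\Ext^i_A(Y,Z^{(r+1)})-1$ for $i\geq1$. Therefore
\[
\mathsf{top}\,\Ext^1_A(Z,Z)=\mathsf{top}\,\Ext_A^{d+1}(Y,Z)\leq\mathsf{top}\,\Ext^1_A(Y,\bar Z)-d.
\]
The module $\bar Z$ embeds into $\bar G_{d-1}$, which vanishes in degrees above $d+1$. Since $G_1$ is generated in degree one, $\Hom_A(G_1,\bar Z)$ vanishes in degrees above $d$. This proves (\ref{eq-vanish}).

Identify the modules of $F_{\geq d}$ with the completions of those of $G_{\geq d}$. The differential of $F_{\geq d}$ then has the form
\[
\partial=\partial_0+\partial_t+(\text{terms of internal degree}>t)
\]
for some $t>0$, where $\partial_0$ is the differential of the resolution $G_{\geq d}$ of $Z$ and $\partial_t$ has internal degree $t$. The equation $\partial^2=0$ shows that $\partial_t$ represents a class in $\Ext^1_A(Z,Z)_t$. By (\ref{eq-vanish}) we have $\partial_t=\partial_0g-g\partial_0$ for a map $g$ of homological degree zero and internal degree $t$. So $(1+g)\partial(1+g)^{-1}$ agrees with $\partial_0$ in all internal degrees $\leq t$.

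Repeating this step gives a sequence of conjugations whose product converges on each $F_i$. Hence $F_{\geq d}\cong G_{\geq d}\otimes_A\hA$. The $d$th syzygy of $M$ is therefore the completion of $Z$, and $M$ is gradable.
\end{proof}

\subsection{Elliptic Curves}
The plane cubic is not covered by Proposition \ref{prop-delpezzo}. For it we need Kahn's theorem \cite{Kahn}. We include a short proof which works in every characteristic; it uses elementary modifications in the manner of Langton \cite{Langton}.

\begin{prop}[Kahn]\label{prop-kahn}
Let $L$ be a line bundle of degree $e>0$ on an elliptic curve $E$ and let $A=\bigoplus_{t\geq0}H^0(E,L^t)$. Then every MCM $\hA$-module is gradable.
\end{prop}

\begin{proof}
Let $S\to\mathsf{Spec}(\hA)$ be the resolution obtained by base change from the total space of $L^{-1}$, and let $\pi:S\to E$ be the projection. The exceptional curve is $E$, with conormal bundle $L$. An MCM module $M$ is the module of sections of a vector bundle on $S\setminus E$, and this bundle extends to the regular surface $S$.

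Fix an irrational number $\gamma$. For a vector bundle $V$ on $E$ whose Harder-Narasimhan factors have ranks $r_i$ and slopes $\mu_i$, put $\Psi(V)=\sum r_i(\mu_i-\gamma)^2$. The Harder-Narasimhan polygon of an extension lies below that of the direct sum. By convexity, $\Psi$ is therefore subadditive on short exact sequences. In a fixed rank it takes only finitely many values below any bound. So we can choose an extension $\mathscr{M}$ of our bundle for which $V=\mathscr{M}|_E$ has minimal $\Psi$.

Let $V_-$ be the Harder-Narasimhan quotient of $V$ of smallest slope $\mu_-$. The kernel of $\mathscr{M}\to V_-$ is another locally free extension. Its restriction to $E$ is an extension of $\ker(V\to V_-)$ by $V_-\otimes L$. Minimality gives $(\mu_-+e-\gamma)^2\geq(\mu_--\gamma)^2$, that is, $\mu_-\geq\gamma-e/2$.

Similarly, let $V_+\subseteq V$ be the factor of largest slope $\mu_+$. The restriction of $\ker(\mathscr{M}\to V/V_+)\otimes\mathscr{O}_S(E)$ is an extension of $V_+\otimes L^{-1}$ by $V/V_+$, and we get $\mu_+\leq\gamma+e/2$. As $\gamma$ is irrational, $\mu_+-\mu_-<e$.

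By Serre duality it follows that
\[
H^1(E,V^\vee\otimes V\otimes L^t)\cong\Hom(V\otimes L^t,V)^*=0\quad\text{for all }t\geq1.
\]
Hence the identity of $V$ lifts to compatible isomorphisms between $\pi^*V$ and $\mathscr{M}$ on all infinitesimal neighbourhoods of $E$. The theorem on formal functions gives $\pi^*V\cong\mathscr{M}$. Thus $M$ is the completion of $\bigoplus_{t\in\mathbb{Z}}H^0(E,V\otimes L^t)$.
\end{proof}

\subsection{Classification of the Cones}
\begin{proof}[Proof of Theorem A]
We have $d=\dim X+1\geq2$, and $A$ is regular away from the vertex. We distinguish cases according to the socle degree $s=a+d$ of $\bar A$.

If $s=0$, then $X=\mathbb{P}^N_K$ and all MCM modules are free. If $s=1$, then $X$ is a quadric and Proposition \ref{prop-delpezzo} applies.

The case $s=2$ is that of del Pezzo varieties, since $\omega_X\cong\mathscr{O}_X(s-d)$. Here $\bar A$ has Hilbert function $(1,c,1)$, where $c$ is the codimension of $X$ and $c+2$ is its degree. For $c\geq2$ all MCM modules are gradable by Proposition \ref{prop-delpezzo}. For $c=1$ the variety is a cubic hypersurface in $n=N+1$ variables, and $\hat c=n/3$. If $n=3$, all MCM modules are gradable by Proposition \ref{prop-kahn}. If $n\geq4$, there is a non-gradable one by Proposition \ref{prop-hyp}.

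Finally let $s\geq3$. Since $t_i\geq b_i\geq i$, we have
\[
a+t_{d-2}\geq s-2>0\quad\text{and}\quad a+b_{d-1}\geq s-1>0.
\]
Proposition \ref{prop-residue} gives a non-gradable MCM module.
\end{proof}

\begin{cor}
In the setting of Theorem A, completion induces an equivalence
\[
\sMCM_{gr}(A)/(1)\longrightarrow\sMCM(\hA)
\]
from the orbit category, without passing to a hull, exactly for the varieties listed there.
\end{cor}

\begin{proof}
Stable Hom modules over an isolated singularity have finite length, so they are not changed by completion. Hence the functor is fully faithful (compare \cite{KMV}). Theorem A says when it is essentially surjective.
\end{proof}

For a smooth del Pezzo variety $X$, Orlov's theorem identifies $\sMCM_{gr}(A)$ with the semiorthogonal complement of $\dim X-1$ consecutive line bundles $\mathscr{O}_X(i)$ in $\mathcal{D}^b(\mathsf{Coh}(X))$. In degree at least four, the indecomposable non-free MCM $\hA$-modules therefore correspond bijectively to the orbits of indecomposable objects of this category under the degree shift.

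\subsection{Classification of the Quasi-Homogeneous Hypersurfaces}
\begin{proof}[Proof of Theorem B]
By the splitting lemma, a homogeneous change of coordinates brings $f$ into the form $g+q$. Here $g$ has no terms of order less than three, and $q$ is a sum of homogeneous terms $uv$ and $z^2$ in separate variables. The variables of $q$ contribute zero to $\hat c$, so $\hat c(f)=\hat c(g)$.

We first check that adding such a term does not affect whether all matrix factorisations are gradable. Tensoring with the factorisation $(u,v)$ or $(z,z)$ and setting the new variables equal to zero both preserve gradability. Applied in this order, the two operations send a factorisation $M$ to $M\oplus M[1]$. Conversely, by Kn\"orrer \cite{Knoerrer}, every factorisation of the larger polynomial is stably a direct summand of one obtained by tensoring. Since summands of gradable modules are gradable, the assertion follows.

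By Saito's classification \cite{Saito}, $\hat c(g)<1$ holds exactly for the simple singularities. These have finite Cohen-Macaulay type, so all their MCM modules are gradable by \cite{AR}.

By the same classification, $\hat c(g)=1$ holds exactly when the weights and the degree of $g$ are proportional to $(1,1,1;3)$, $(1,1;4)$ or $(1,2;6)$. Then $g$ in the first case, and $g+z^2$ in the other two, defines the section ring of a line bundle of degree $3$, $2$ or $1$ on an elliptic curve. Proposition \ref{prop-kahn} applies.

Now let $\hat c(g)>1$. As $g$ has an isolated critical point, for each of its variables $x_i$ it contains a monomial $x_i^mx_l$, possibly with $l=i$. Since $g$ has order at least three, $m\geq2$, and so $w_i<h/2$. Proposition \ref{prop-hyp} gives a non-gradable MCM module.
\end{proof}

\begin{rems}
\begin{enumerate}
\item The negative halves of Theorem A, for $s\geq3$ and for cubic hypersurfaces of dimension at least two, hold without any smoothness assumption. Smoothness enters only in the positive results.
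\item Corollary \ref{cor-a} applies to every hypersurface of degree $n+1$ in $\mathbb{P}^n_K$ with $n\geq3$. Among the smooth Calabi-Yau hypersurfaces of positive dimension, the elliptic curves studied in \cite{Galinat} are thus the only ones for which Orlov's equivalence yields all matrix factorisations over the power series ring.
\item We do not obtain a complete classification for arbitrary weights beyond hypersurfaces. Proposition \ref{prop-residue} shows that, in dimension $d\geq2$, any further Gorenstein ring all of whose MCM modules are gradable must satisfy $a+t_{d-2}\leq0$ or $a+b_{d-1}\leq0$.
\end{enumerate}
\end{rems}

\begin{thebibliography}{99}
\bibitem{AR} M.~Auslander and I.~Reiten, \emph{Cohen-Macaulay modules for graded Cohen-Macaulay rings and their completions}, in: Commutative Algebra (Berkeley, 1987), Springer, 1989.
\bibitem{ABI} L.~Avramov, R.-O.~Buchweitz and S.~Iyengar, \emph{Class and rank of differential modules}, Invent. Math. 169 (2007).
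\bibitem{AIS} L.~Avramov, S.~Iyengar and L.~\c{S}ega, \emph{Free resolutions over short local rings}, J. London Math. Soc. 78 (2008), arXiv:0707.4451.
\bibitem{Buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, AMS, 2021.
\bibitem{Galinat} L.~Galinat, \emph{Orlov's equivalence and Maximal Cohen-Macaulay modules over the cone of an elliptic curve}, arXiv preprint, 2013.
\bibitem{Gelinas} V.~G\'elinas, \emph{Contributions to the stable derived categories of Gorenstein rings}, arXiv:2610.32074.
\bibitem{Hanihara} N.~Hanihara, \emph{Non-commutative resolutions for Segre products and Cohen-Macaulay rings of hereditary representation type}, arXiv:2303.14625.
\bibitem{HI} J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra 201 (2005).
\bibitem{Kahn} C.~Kahn, \emph{Reflexive Moduln auf einfach-elliptischen Fl\"achensingularit\"aten}, Dissertation, Bonn, 1988; see also \emph{Reflexive modules on minimally elliptic singularities}, Math. Ann. 285 (1989).
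\bibitem{KMV} B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011), arXiv:0803.0720.
\bibitem{Knoerrer} H.~Kn\"orrer, \emph{Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).
\bibitem{Langton} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).
\bibitem{Orlov} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, Arithmetic, and Geometry II, Birkh\"auser, 2009.
\bibitem{Saito} K.~Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. 23 (1974).
\bibitem{Yoshino} Y.~Yoshino, \emph{Cohen-Macaulay Modules over Cohen-Macaulay Rings}, Cambridge University Press, 1990.
\end{thebibliography}
\end{document}
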